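\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{tikz}
\hideLIPIcs
\nolinenumbers

\title{Local Crossing Number with Bounded Vertex Cover}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{$k$-planarity, local crossing number, vertex cover number, NEXP-completeness}

\newcommand{\lcr}{\mathrm{lcr}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\vi}{\mathrm{vi}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\LCN}{\textsc{local crossing number}}
\newcommand{\lft}{\triangleleft}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a graph is $k$-planar if no edge has more than $k$ crossings. The local crossing number of a graph is the least $k$ for which it has such a drawing. The ordinary crossing number is fixed-parameter tractable with respect to the vertex cover number. For the local crossing number this question was left open by Gima, Kobayashi, and Okada, who also asked for hardness with respect to vertex integrity or neighborhood diversity.

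We show that, for each of these three parameters, computing the local crossing number is in XP if and only if $\mathrm{E}=\mathrm{NE}$. In particular, it is not fixed-parameter tractable unless $\mathrm{EXP}=\mathrm{NEXP}$. The lower bound holds for bipartite graphs in which one side has constant size. If such a graph is given by the sizes of its twin classes in binary, then the problem is NEXP-complete, whereas the ordinary crossing number can be computed in polynomial time. All results also hold for simple drawings.
\end{abstract}

\section{Introduction}

Most graphs cannot be drawn without crossings, and a large part of Graph Drawing is concerned with keeping crossings under control. There are two classic ways to do so. One can bound their total number, which leads to the crossing number, or their number on each edge, which leads to one of the main notions of beyond-planarity~\cite{DLM19}. A drawing is \emph{$k$-planar} if every edge has at most $k$ crossings. The \emph{local crossing number} $\lcr(G)$ of a graph $G$ is the least $k$ such that $G$ has a $k$-planar drawing.

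The problem \LCN{} asks, given a simple graph $G$ and an integer $k$, whether $\lcr(G)\le k$. We study it for graphs with a small vertex cover $X$. Such a graph is determined by $G[X]$ and by the number of vertices outside $X$ with neighborhood $Y$, for each $Y\subseteq X$. If an instance is given in this way, with these numbers and $k$ in binary, we call it \emph{compressed}.

\subparagraph*{Motivations and related work.}
\LCN{} is NP-complete for $k=1$~\cite{GB07,KM13}, even for planar graphs plus one edge~\cite{CM13}, and for every other fixed $k\ge 1$~\cite{UW21}. This has led to the study of structural parameters. Bannister, Cabello, and Eppstein~\cite{BCE18} proved that the case $k=1$ is fixed-parameter tractable (FPT) with respect to the vertex cover number, the treedepth, and the feedback edge number. Firbas~\cite{Fir26} studied its straight-line variant.

The work closest to ours is by Gima, Kobayashi, and Okada~\cite{GKO26}. They proved that the problem is FPT with respect to the treedepth plus $k$, and thus with respect to the vertex cover number plus $k$. For unbounded $k$, they proved that it is FPT for the feedback edge number, and W[1]-hard for the treedepth and for the twin cover number. They left the vertex cover number open. As a step towards it, they asked for a proof of intractability for one of the more general parameters vertex integrity and neighborhood diversity.

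For the ordinary crossing number the answer is known. Hlin\v{e}n\'y and Sankaran~\cite{HS19} showed that it is FPT with respect to the vertex cover number, even for compressed instances. Their proof redraws twins next to a cheapest representative. This does not increase the total number of crossings, but it may overload individual edges.

Graphs of bounded vertex cover number have descriptions of logarithmic length, so NP-hardness cannot be expected for them (\cref{prop:sparse}). The appropriate hypothesis is that $\mathrm{E}=\mathrm{DTIME}(2^{O(n)})$ differs from $\mathrm{NE}=\mathrm{NTIME}(2^{O(n)})$. It follows from $\mathrm{EXP}\neq\mathrm{NEXP}$, and it is equivalent to the existence of a unary language in $\mathrm{NP}\setminus\mathrm{P}$~\cite{Book74}. Courcelle, Makowsky, and Rotics~\cite{CMR00} and Lampis~\cite{Lam14} used it in a similar way for model checking on cliques and paths.

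\subparagraph*{Our Results.}
We show that there is a constant $\tau_0$ such that \LCN{} is NEXP-complete for compressed bipartite graphs with at most $\tau_0$ vertices on one side (\cref{thm:nexp}). Hence the compressed form of the theorem of Hlin\v{e}n\'y and Sankaran fails for the local crossing number, without any complexity assumption. For explicitly given graphs, we show that the problem is in XP with respect to the vertex cover number, the vertex integrity, or the neighborhood diversity if and only if $\mathrm{E}=\mathrm{NE}$ (\cref{thm:xp}). Both theorems remain true if drawings are required to be simple, which in general changes the local crossing number; see~\cite{HLRT20}.

The reduction is based on a tight count of crossings. We force many stars into a disk and single out a path of two edges in each star. For certain pairs of stars, one of the two paths has to take an extra crossing, and the left-to-right order of the stars decides which one. The paths can take exactly as many crossings in total as is unavoidable, so every path yields a linear equation on this order. In \cref{sec:queues} we show that equations of this kind can describe the runs of a queue automaton. In \cref{sec:chords} we bring them into a form that is realizable in the plane, and in \cref{sec:drawings} we construct the graph. The theorems follow in \cref{sec:hardness}.

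\subparagraph*{Preliminaries.}
In a \emph{drawing}, vertices are distinct points, and edges are simple arcs with no vertex in their interior. Apart from common endpoints, two edges share finitely many points. Each of these is a proper crossing and lies on no third edge. As in~\cite{GKO26}, adjacent edges may cross, and two edges may cross repeatedly. A drawing in which neither happens is \emph{simple}. \LCN{} is in NP, with or without this restriction: the answer is yes if $k\ge|E(G)|$, and otherwise one can guess a planarization.

We write $\vc(G)$ for the minimum size of a vertex cover. The \emph{vertex integrity} $\vi(G)$ is the minimum, over all vertex sets $X$, of $|X|$ plus the order of a largest component of $G-X$. The \emph{neighborhood diversity} $\nd(G)$ is the number of classes of twins, where $u$ and $v$ are twins if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. We have $\vi(G)\le\vc(G)+1$ and $\nd(G)\le\vc(G)+2^{\vc(G)}$.

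To add a \emph{2-path} between two vertices means to add a new vertex adjacent to exactly these two. We write $[q]=\{1,\dots,q\}$, and $\ind{\cdot}$ denotes the indicator of a statement.

\section{Queue Automata and Pairs of Orders}\label{sec:queues}

We start from a problem whose instances consist of a constant number of integers. A \emph{queue automaton} is a finite directed multigraph of \emph{states} and \emph{transitions}, with an initial state and a finite alphabet. Each transition either enqueues a symbol $\sigma$ (written $+\sigma$), dequeues a symbol $\sigma$ (written $-\sigma$), or is \emph{idle}. A \emph{run} is a walk from the initial state that can be executed on an initially empty queue, where $-\sigma$ requires $\sigma$ to be at the front. A \emph{count vector} assigns a nonnegative integer to each transition, with the same total on enqueuing as on dequeuing transitions. A run \emph{realizes} the vector if it uses each transition exactly the assigned number of times. Such a run ends with an empty queue.

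\begin{lemma}\label{lem:queue}
For every nonempty language $H\in\mathrm{NE}$ there is a queue automaton $M$ with the following property. Given a binary word $x$, one can compute in polynomial time a count vector with entries in $2^{O(|x|)}$ that is realized by a run of $M$ if and only if $x\in H$.
\end{lemma}

\begin{proof}
Let $\nu$ be the integer with binary representation $1x$. There is a nondeterministic one-tape Turing machine that runs in time polynomial in $\nu$ and accepts the word $1^\nu$ if and only if $x\in H$. We use the standard simulation of a tape by a queue (see, e.g.,~\cite{LLV92}). The queue holds a configuration and an end marker. One step is simulated by dequeuing the configuration and enqueuing a successor, with a constant number of symbols kept in the state. This gives an automaton $M_0$ over an alphabet $\Sigma$, distinct states $\mathsf{in}$ and $\mathsf{out}$, and a polynomial $\pi$ with the following property. Started at $\mathsf{in}$ with queue $1^\nu\#$, the automaton can reach $\mathsf{out}$ if and only if $x\in H$, and in this case it can do so within $\pi(\nu)$ steps and with an empty queue at the end.

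We do not know how often this computation uses each transition. We therefore prescribe large counts and let a preliminary phase use up the surplus.

\subparagraph*{Construction.}
Delete all states and transitions of $M_0$ that lie on no walk from $\mathsf{in}$ to $\mathsf{out}$, and add an idle transition $r$ from $\mathsf{out}$ to $\mathsf{in}$. The graph $M_0+r$ is strongly connected, so it has an integer circulation $z$ that is positive on every transition. Let $C=\pi(\nu)+2$. We assign the count $Cz_r-2$ to $r$, and the count $Cz_\delta$ to every other transition $\delta$. For $\sigma\in\Sigma$, let $O_\sigma$ be the total count of the transitions $-\sigma$ of $M_0$. Let $I_\sigma$ be the total count of its transitions $+\sigma$, plus the number of occurrences of $\sigma$ in $1^\nu\#$. We obtain $M$ by adding two symbols $\star$ and $\diamond$, four states, and the following transitions. The initial state is $\mathsf{write}$.
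\begin{center}
\begin{tabular}{lll}
transition & operation & count\\\hline
$\mathsf{write}\to\mathsf{write}$ & $+\sigma$, for each $\sigma\in\Sigma$ & $O_\sigma$\\
$\mathsf{write}\to\mathsf{write}$ & $+\star$ & $1$\\
$\mathsf{write}\to\mathsf{in}$ & idle & $1$\\
$\mathsf{out}\to\mathsf{mark}$ & $-\star$ & $1$\\
$\mathsf{mark}\to\mathsf{drain}$ & $+\diamond$ & $1$\\
$\mathsf{drain}\to\mathsf{drain}$ & $-\sigma$, for each $\sigma\in\Sigma$ & $I_\sigma$\\
$\mathsf{drain}\to\mathsf{load}$ & $-\diamond$ & $1$\\
$\mathsf{load}\to\mathsf{load}$ & $+1$ & $\nu$\\
$\mathsf{load}\to\mathsf{in}$ & $+\#$ & $1$
\end{tabular}
\end{center}
With these counts, every symbol is enqueued as often as it is dequeued.

\subparagraph*{$x\in H$ $\Rightarrow$ realizing run.}
Let $R$ be a computation of $M_0$ of length at most $\pi(\nu)$ as above. Subtract the closed walk formed by $R$ and $r$ from $Cz$. The remaining circulation is positive on all of $M_0+r$, so it has an Euler tour. Removing one occurrence of $r$ from the tour gives a walk $R'$ from $\mathsf{in}$ to $\mathsf{out}$. Together, $R$ and $R'$ use each transition of $M_0+r$ as often as prescribed.

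At $\mathsf{write}$, we enqueue the symbols that $R'$ dequeues, in order. We then enqueue $\star$, and further symbols until all loops at $\mathsf{write}$ have reached their counts. We move to $\mathsf{in}$ and follow $R'$, after which $\star$ is at the front. We empty the queue via $\mathsf{mark}$ and $\mathsf{drain}$, load $1^\nu\#$, and follow $R$. All transitions except possibly the loops at $\mathsf{drain}$ are used as often as prescribed. Since the queue ends up empty, so are these loops.

\subparagraph*{Realizing run $\Rightarrow$ $x\in H$.}
A realizing run moves from $\mathsf{drain}$ to $\mathsf{load}$ exactly once. The queue is then empty, as nothing was enqueued after $\diamond$. Hence the run next arrives at $\mathsf{in}$ with queue $1^\nu\#$. The counts entering $\mathsf{out}$ exceed those leaving it by one, so the run ends at $\mathsf{out}$. From the arrival at $\mathsf{in}$ to the next visit of $\mathsf{out}$, only transitions of $M_0$ are available. Thus $x\in H$.
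\end{proof}

Next, we express runs by linear equations. A \emph{two-order system} has a nonempty finite set of \emph{types}, divided into two \emph{classes} called \emph{fast} and \emph{slow}. It has two symmetric integer matrices $A$ and $B$, indexed by the types, whose entries for one fast and one slow type are nonpositive. Each type $T$ has an integer \emph{target} $K(T)$ and a \emph{multiplicity} $n(T)\ge1$, and there are $n(T)$ \emph{items} of type $T$. Throughout the paper, a function of types is applied to items by applying it to their types. A \emph{solution} is a pair of linear orders $<_1,<_2$ of the items such that:
\begin{description}
\item[(S1)] The two orders agree on the fast items, and they agree on the slow items.
\item[(S2)] If $u$ is fast, $v$ is slow, and $u<_2v$, then $u<_1v$.
\item[(S3)] Every item $v$ satisfies $\sum_{u<_1v}A(u,v)+\sum_{u<_2v}B(u,v)=K(v)$.
\end{description}

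\begin{lemma}\label{lem:orders}
Let $M$ be a fixed queue automaton. Given a nonzero count vector, one can compute in polynomial time a two-order system that has a solution if and only if a run of $M$ realizes the vector. Its multiplicities are entries of the vector, and its other data come from a finite set that depends only on $M$.
\end{lemma}

\begin{proof}
Replace each transition by a path of three transitions with the same count. The middle one performs the original operation and the other two are idle. Now there are no loops. Moreover, a dequeuing transition is the only transition leaving its tail and the only one entering its head.

The types are the transitions with positive count, and the counts are their multiplicities. Dequeuing transitions are slow and all others are fast. Take orthonormal vectors $e_p$ for the states $p$, $e_\sigma$ for the symbols $\sigma$, and one further vector $e_0$. For a transition $\delta$ from $p$ to $p'$, let $b_\delta=e_{p'}-e_p$. Let $g_\delta=\pm(e_0+e_\sigma)$ if $\delta$ performs $\pm\sigma$, and $g_\delta=0$ if $\delta$ is idle. With $p_0$ denoting the initial state, we set
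\begin{gather*}
A(\delta,\delta')=\langle b_\delta,b_{\delta'}\rangle,\qquad
B(\delta,\delta')=3\langle g_\delta,g_{\delta'}\rangle,\\
K(\delta)=-1-\langle b_\delta,e_{p_0}\rangle-6\cdot\ind{\delta\text{ is slow}}.
\end{gather*}
A fast and a slow transition have distinct tails and distinct heads, so their entry in $A$ is nonpositive. Their entry in $B$ is nonpositive as well. Let $Y(v)=e_{p_0}+\sum_{u<_1v}b_u$ and $Z(v)=\sum_{u<_2v}g_u$. Then (S3) reads
\begin{equation}\label{eq:run}
\langle b_v,Y(v)\rangle+3\langle g_v,Z(v)\rangle=-1-6\cdot\ind{v\text{ is slow}}.
\end{equation}

\subparagraph*{Realizing run $\Rightarrow$ solution.}
Identify the items with the steps of the run, and let $<_1$ be their order in the run. To obtain $<_2$, list the fast items in this order and insert the $j$-th dequeue right after the $j$-th enqueue, for every $j$. Then (S1) holds. So does (S2), because the $j$-th enqueue precedes the $j$-th dequeue in the run. The vector $Y(v)$ is the unit vector of the tail of $v$, so $\langle b_v,Y(v)\rangle=-1$. Finally, $Z(v)=0$ if $v$ is fast, and $Z(v)=-g_v$ if $v$ is slow. This gives~\eqref{eq:run}.

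\subparagraph*{Solution $\Rightarrow$ realizing run.}
We first show by induction that the items form a walk from $p_0$ in the order $<_1$. Suppose that the items before $v$ form a walk ending at $p$. Then $Y(v)=e_p$, and hence $\langle b_v,Y(v)\rangle\in\{-1,0,1\}$. Reducing~\eqref{eq:run} modulo $3$ shows that the value is $-1$. Thus $p$ is the tail of $v$, as required.

By~\eqref{eq:run}, the value $\langle g_v,Z(v)\rangle$ is therefore $0$ for every enqueue and $-2$ for every dequeue. Scan the non-idle items in the order $<_2$. If $Z(v)=0$, then $v$ is not a dequeue, so it performs $+\sigma$ for some $\sigma$. The next item $v'$ has $Z(v')=e_0+e_\sigma$. Then $\langle g_{v'},Z(v')\rangle$ is positive if $v'$ is an enqueue, and it is $-1$ if $v'$ dequeues a symbol other than $\sigma$. Hence $v'$ performs $-\sigma$, and the sum returns to $0$. So the $j$-th dequeue in $<_2$ comes after the $j$-th enqueue and has the same symbol. By (S1) and (S2), the same holds in $<_1$. Thus the walk is a run.
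\end{proof}

\section{Chord Systems}\label{sec:chords}

Our drawings will only provide coefficients in $\{-1,0,1\}$, with signs dictated by the geometry. In this section we show that such coefficients suffice.

A \emph{chord system} has the set of types $[q]$, a permutation $\rho$ of $[q]$ called the \emph{rank}, and targets $K(T)$, multiplicities $n(T)\geq 1$, and items as before. It also has a symmetric matrix $a$ such that
\begin{equation}\label{eq:sign}
a(T,T)\in\{-1,1\}\text{ for all }T,\qquad a(S,T)\in\{0,\operatorname{sgn}(\rho(T)-\rho(S))\}\text{ for }S<T.
\end{equation}
Distinct items $u,v$ are \emph{linked} if $a(u,v)\ne0$. The system is \emph{balanced} if
\[
\sum_vK(v)=\sum_{\{u,v\}}a(u,v),
\]
where the sums range over the items and over the unordered pairs of distinct items.

We need two kinds of models. The first will be turned into a drawing. From now on the $y$-axis points downward. A \emph{line model} consists of reals $y_1<\dots<y_q$, reals $s_1,\dots,s_q$ with $s_S>s_T$ whenever $\rho(S)<\rho(T)$, and a point $P(v)$ with $y$-coordinate $y_T$ for each item $v$ of type $T$. Let $\ell(v)$ be the line through $P(v)$ with direction $(s_T,1)$. We require:
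\begin{description}
\item[(L1)] For $u\ne v$, the point $P(u)$ is not on $\ell(v)$. If $u$ and $v$ are linked, then $P(u)$ is left of $\ell(v)$ if and only if $P(v)$ is right of $\ell(u)$.
\item[(L2)] For every item $v$, the sum of $a(u,v)$ over all $u$ with $P(u)$ left of $\ell(v)$ is $K(v)$.
\end{description}
Summing (L2) over all items and using (L1), we see that a system with a line model is balanced.

The second kind of model will be read off a drawing. An \emph{order model} consists of linear orders $\prec_1,\dots,\prec_{q-1}$ of the items and a relation $\lft$ on linked items. Exactly one of $u\lft v$ and $v\lft u$ holds for each linked pair, and we require:
\begin{description}
\item[(O1)] Every item $v$ satisfies $\sum_{u\lft v}a(u,v)=K(v)$.
\item[(O2)] Let $u$ and $v$ be linked items of types $S$ and $T$. If $S=T$ or $S\le i<T$, then $u\lft v$ if and only if $u\prec_iv$.
\item[(O3)] No three items of distinct types form a cycle of $\lft$.
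\item[(O4)] If $\rho(u)<\rho(v)$, $i<i'$, and $u\prec_{i'}v$, then $u\prec_iv$.
\end{description}

\begin{lemma}\label{lem:chords}
For every two-order system $\mathcal S$ there is a chord system $\mathcal C$ such that
\begin{romanenumerate}
\item if $\mathcal S$ has a solution, then $\mathcal C$ has a line model, and
\item if $\mathcal C$ has an order model, then $\mathcal S$ has a solution.
\end{romanenumerate}
The multiplicities of $\mathcal C$ are sums of multiplicities of $\mathcal S$. The other data of $\mathcal C$ do not depend on the multiplicities.
\end{lemma}

\begin{proof}
We keep the types of $\mathcal S$ and add auxiliary types that count their items.

\subparagraph*{Construction.}
We call the types of $\mathcal S$ \emph{main types}. For a set $X$ of main types, let $J_X$ be the matrix with entries $1$ on $X\times X$ and $0$ elsewhere. Let $J$ be the sum of the matrices $J_X$ of the two classes. We call $X$ \emph{mixed} if it meets both classes.

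We write each of $A-J$ and $B$ as a sum of terms $\varepsilon J_X$ with $\varepsilon\in\{-1,1\}$. To do so, we match the off-diagonal entries using sets of size two, and then correct the diagonal using sets of size one. Entries between the classes are nonpositive, so we can take $\varepsilon=-1$ for every mixed set. To both sums we add the cancelling terms $J_X$ and $-J_X$ for each nonempty class $X$.

For each term $\varepsilon J_X$ we create a new type $W$, called an \emph{observer} of $X$ with \emph{sign} $\varepsilon$. It is a \emph{top} observer if the term belongs to $A-J$, and a \emph{bottom} observer if it belongs to $B$. We set
\[
n(W)=\sum_{T\in X}n(T),\qquad K(W)=\varepsilon,\qquad a(W,W)=-\varepsilon,\qquad a(W,T)=a(T,W)=\varepsilon\ \text{ for }T\in X.
\]
Main types keep their targets and multiplicities, and $a$ equals $J$ on them. All other entries of $a$ are $0$. We number the types in the following order: top observers, fast main types, slow main types, bottom observers.

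It remains to define the rank. A top observer is \emph{slow} if $X$ contains a slow type, and \emph{fast} otherwise. A bottom observer is \emph{fast} if $X$ contains a fast type, and \emph{slow} otherwise. Top observers with sign $1$ and bottom observers with sign $-1$ are \emph{early}. The other observers are \emph{late}. By increasing rank, we list
\begin{center}
early fast observers, fast main types, late fast observers,\\
early slow observers, slow main types, late slow observers,
\end{center}
with the main types in the order of their numbers. An observer of a mixed set is either early and fast, or late and slow. Any other observer is in the class of the types it observes. Hence an early observer has smaller rank than all types it observes, and a late observer has larger rank. This gives~\eqref{eq:sign}.

\subparagraph*{Solution $\Rightarrow$ line model.}
We first find lines for the main items that meet $y=0$ in the order $<_1$ and $y=1$ in the order $<_2$. Slow items get direction $(0,1)$ and fast items get direction $(1,1)$. This is a form of the fact that proper intervals can be made unit intervals~\cite{Rob69}; we give the short argument.

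List the slow items in their common order. For each fast item, insert a \emph{start} into the gap of this list that the item occupies in $<_1$, and an \emph{end} into the gap that it occupies in $<_2$. Within a gap, put the starts before the ends, both in the common order of the fast items. By (S2), every start precedes its end. By (S1), the starts and the ends occur in the same order. We assign increasing reals to the list from left to right. An end receives the value of its start plus $1$. Any other entry receives a value above the previous one and below the values of all pending ends. This is possible because the values of the pending ends always exceed the current value, and they increase in the order in which these ends occur. The line of a slow item is vertical at its value. The line of a fast item meets $y=0$ at the value of its start and $y=1$ at the value of its end.

Observers also get direction $(0,1)$ if they are slow and $(1,1)$ if they are fast. For a top observer of $X$, the line of its $j$-th item meets $y=0$ just to the right of the line of the $j$-th item of $X$ in $<_1$. For a bottom observer we do the same with $y=1$ and $<_2$. We place $P(v)$ at $y=0$ for top observers and fast main types, and at $y=1$ for all other types.

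The lines of two linked items are either parallel, or the two points have the same $y$-coordinate. In both cases the pair satisfies (L1). Moreover, a pair involving a top observer is ordered as on $y=0$, and a pair involving a bottom observer is ordered as on $y=1$. For the $j$-th item of an observer with sign $\varepsilon$, the sum in (L2) is thus $\varepsilon j-\varepsilon(j-1)=\varepsilon$. Now let $v$ be a main item. A top observer of a set $X$ containing the type of $v$ contributes $\varepsilon$ times the number of items of $X$ that precede $v$ in $<_1$. Hence the top observers contribute $\sum_{u<_1v}(A-J)(u,v)$ in total. Likewise, the bottom observers contribute $\sum_{u<_2v}B(u,v)$, and the main items contribute $\sum_{u<_1v}J(u,v)$. By (S3), the sum is $K(v)$.

The values $y_T$ weakly increase with $T$, and the values $s_T$ weakly decrease with $\rho(T)$. A small perturbation makes both strictly monotone and moves every point off the other lines. It changes no side for a linked pair, so we obtain a line model.

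\subparagraph*{Order model $\Rightarrow$ solution.}
Let $i$ be the last top observer and $i'$ the last main type. Let $<_1$ and $<_2$ be the restrictions of $\prec_i$ and $\prec_{i'}$ to the main items. Fast types have smaller rank than slow types, so (O4) gives (S2).

Let $W$ be a top observer of $X$. By (O2), the relations $\lft$ and $\prec_i$ agree on all linked pairs involving $W$. By (O1), the $j$-th item of $W$ in $\prec_i$ is then preceded by exactly $j$ items of $X$. Hence the items of $X$ and of $W$ alternate in $\prec_i$, starting with $X$. The same holds for bottom observers and $\prec_{i'}$.

Let $u<_1v$ be main items of the same class. We claim that $u\lft v$. For equal types this is (O2). Otherwise, a top observer of the whole class has an item $w$ with $u\prec_iw\prec_iv$. Then $u\lft w\lft v$, and since $u$ and $v$ are linked, (O3) gives $u\lft v$. Using a bottom observer, we see in the same way that $u<_2v$ implies $u\lft v$. Thus $<_1$, $<_2$, and $\lft$ agree on each class, which gives (S1).

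Finally, consider (O1) for a main item $v$. The main items contribute $\sum_{u<_1v}J(u,v)$. By the alternation, the top observers contribute $\sum_{u<_1v}(A-J)(u,v)$ and the bottom observers contribute $\sum_{u<_2v}B(u,v)$. This gives (S3).
\end{proof}

\section{From Chord Systems to Drawings}\label{sec:drawings}

Let $\mathcal C$ be a balanced chord system with $q$ types. We construct a graph $G$ and an integer $k$, and relate the $k$-planar drawings of $G$ to the models of $\mathcal C$.

\subparagraph*{Terminals.}
We start with $12q-4$ \emph{terminals}. We describe their cyclic order by placing them on the boundary of a rectangle.
\begin{itemize}
\item The top side contains, from left to right, the triples $\alpha_T^-,\alpha_T,\alpha_T^+$ by increasing rank of $T$.
\item The bottom side contains, from left to right, the triples $\omega_T^-,\omega_T,\omega_T^+$ by decreasing rank of $T$.
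\item The left side contains $l_1,\dots,l_q$ from top to bottom, with a triple $\beta_i^-,\beta_i,\beta_i^+$ between $l_i$ and $l_{i+1}$.
\item The right side contains $r_1,\dots,r_q$ from top to bottom, with a terminal $\beta_i'$ between $r_i$ and $r_{i+1}$.
\end{itemize}
Removing $\alpha_T$ and $\omega_T$ from the boundary leaves two open arcs, the \emph{left arc} and the \emph{right arc} of $T$.

\subparagraph*{Stars.}
Every item $u$ becomes a vertex, the center of a \emph{star}. Let $S$ be its type. The star has an \emph{upper edge} $u\alpha_S$ and a \emph{lower edge} $u\omega_S$, which form the \emph{chord} $c(u)$. It has a \emph{side edge}, which goes to $r_S$ if $a(S,S)=1$ and to $l_S$ otherwise. For each $T\ne S$ such that $d=a(S,T)-a(S,S)$ is nonzero, it has two more edges. With $\pm$ denoting the sign of $d$, they go to
\[
\begin{array}{ll}
\alpha_T^\pm\text{ and }\omega_T^\pm & \text{if }|d|=2,\\
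\alpha_T\text{ and }\omega_T^\pm & \text{if }|d|=1\text{ and }S<T,\\
\alpha_T^\pm\text{ and }\omega_T & \text{if }|d|=1\text{ and }S>T.
\end{array}
\]
Thus $u$ has the same number $h(S)$ of neighbors on the top side as on the bottom side. Let $L(S,T)$ be the number of neighbors of $u$ on the left arc of $T$.

\begin{observation}\label{obs:arcs}
An item of type $S$ has exactly $L(S,T)+a(S,T)$ neighbors on the right arc of $T$.
\end{observation}

\begin{proof}
We count the neighbors on the right arc minus those on the left arc. The side edge contributes $a(S,S)$. For every type $U\ne T$, the two triples of $U$ lie on different arcs of $T$, so the edges to them cancel. The edges to the triples of $T$ contribute $a(S,T)-a(S,S)$, also if $T=S$.
\end{proof}

\subparagraph*{Walls, rails, and caps.}
For an item $v$ of type $T$, let
\[
\Lambda(T)=K(T)+\sum_{u\ne v}L(u,v).
\]
This is the number of crossings that we will allow between $c(v)$ and the other stars. Let $m$ be the maximum of the number of star edges and of the values $|\Lambda(T)|$. Let $\mu=\sum_uh(u)$, and note that $\mu\le m$. We set $k=(q+1)(2m+1)$ and add the following 2-paths.
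\begin{itemize}
\item For $i\in[q-1]$, one 2-path between $\beta_i$ and $\beta_i'$, called \emph{wall $i$}, and $2k-\mu$ \emph{caps} between $\beta_i^-$ and $\beta_i^+$.
\item For $T\in[q]$, $2m$ \emph{rails} between $l_T$ and $r_T$.
\item For $T\in[q]$, $k-(T-1)(2m+1)-m$ caps between $\alpha_T^-$ and $\alpha_T^+$, and $k-(q-T)(2m+1)-m-\Lambda(T)$ caps between $\omega_T^-$ and $\omega_T^+$.
\end{itemize}
All these numbers are positive. The \emph{barriers} of $T$ are the $q-1$ walls, the $2mq$ rails, and the caps around $\alpha_T$ and $\omega_T$. The ends of each barrier separate $\alpha_T$ from $\omega_T$ on the boundary. Adding up, we find that
\begin{equation}\label{eq:barriers}
T\text{ has exactly }2k-\Lambda(T)\text{ barriers.}
\end{equation}

\subparagraph*{Frame.}
Let $m'$ be the number of edges constructed so far; we call them \emph{inner edges}. Consider the wheel whose rim passes through the terminals in their cyclic order and whose hub is a new vertex. For each edge of this wheel, we add $k(m'+48q)+1$ 2-paths between its ends. Such bundles are a standard way to simulate uncrossable edges; see, e.g., the spokes in~\cite{GKO26}.

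This completes $G$. It is simple and bipartite, and one side consists of the terminals and the hub. This side has fewer than $12q$ vertices.

\begin{lemma}\label{lem:draw}
If $\mathcal C$ has a line model, then $G$ has a simple $k$-planar drawing.
\end{lemma}

\begin{proof}
We first draw the edges as rays and lines, with the terminals at infinity. Place each item $u$ at $P(u)$. Let $\eta>0$ be less than a third of the smallest distance between two of the values $s_T$. An edge to $\alpha_T^-$, $\alpha_T$, or $\alpha_T^+$ is a ray with direction $-(s,1)$, where $s$ is $s_T+\eta$, $s_T$, or $s_T-\eta$, respectively. An edge to $\omega_T^-$, $\omega_T$, or $\omega_T^+$ is a ray with direction $(s,1)$, where $s$ is $s_T-\eta$, $s_T$, or $s_T+\eta$, respectively. A side edge is a horizontal ray towards the side of its terminal. In particular, $c(u)$ is drawn as $\ell(u)$.

Rays to the same terminal are parallel, and the directions are ordered like the terminals. Hence, for $v\ne u$ of type $T$, an edge of $u$ crosses $c(v)$ if and only if its terminal lies on the arc of $T$ opposite to the side of $c(v)$ that contains $u$. By \cref{obs:arcs} and (L2), the other stars cross $c(v)$ exactly $\Lambda(T)$ times. In particular, $\Lambda(T)\ge0$.

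After a small horizontal perturbation of the centers, no line supporting a non-horizontal ray contains a second center. For each type $T$, take a thin horizontal strip around $y=y_T$. We choose the strips disjoint and so thin that the centers can slide along their chords, within their strips, without ever meeting a non-horizontal ray of another star or its supporting line. Sliding then changes neither the side of a chord on which a center lies, nor the edge of a chord that a given non-horizontal ray crosses. Draw wall $i$ as a horizontal line between strips $i$ and $i+1$. Draw the rails of $T$ as horizontal lines in the interior of strip $T$.

\subparagraph*{Placing the centers.}
We slide each center $v$ of type $T$ so that the star edges and the rails of $T$ together cross its upper edge exactly $m$ times. Suppose that the side edges of type $T$ point to the right; the other case is symmetric. We process the items of type $T$ from left to right. Among their side edges, only those of earlier items cross $c(v)$, so later choices do not affect the count for $v$. If $v$ is above all rails and earlier centers in its strip, the count is at most $m$. If it is below them, the count is at least $2m$. As $v$ moves down, the count grows in steps of one. We stop when it is $m$, at a height not used by a rail or an earlier center.

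\subparagraph*{Completing the drawing.}
Take a rectangle that contains all centers and crossings. We choose it so high, and then so wide, that the non-horizontal rays leave it through the top and bottom sides, sorted by direction. The rays and lines then leave the rectangle grouped by terminal, in the cyclic order of the terminals. Outside the rectangle, we join each group to its terminal without crossings. We draw the caps around each terminal as nested arcs that cross every inner edge at this terminal once and cross nothing else. We draw the frame around everything, without crossings. Points where more than two edges cross are resolved by a local perturbation. The resulting drawing is simple.

\subparagraph*{Counting the crossings.}
By~\eqref{eq:barriers}, a chord of type $T$ has exactly $2k$ crossings. Its upper edge crosses the caps around $\alpha_T$, the $(T-1)(2m+1)$ walls and rails above strip $T$, and $m$ further edges. These are exactly $k$ crossings, so the lower edge has $k$ as well.

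Consider any other edge of a star of type $S$. If it crosses no cap, it has at most $(q-1)+2mq+m\le k$ crossings. If it ends at $\alpha_T$, then $S<T$. It crosses the caps around $\alpha_T$, $S-1$ walls, at most $2mS$ rails, and at most $m$ star edges. The total is at most
\[
k-S(2m+1)-m+(S-1)+2mS+m=k-1.
\]
If it ends at $\omega_T$, then $S>T$, and the same computation with $q-S+1$ in place of $S$ gives at most $k-1-\Lambda(T)\le k$ crossings.

A wall is crossed by $\mu$ star edges and by $2k-\mu$ caps. We put its middle vertex after the $k$-th crossing. Each rail and each cap has at most $m\le k$ crossings.
\end{proof}

For the converse, we show that no chord has a crossing to spare.

\begin{lemma}\label{lem:read}
If $G$ has a $k$-planar drawing, then $\mathcal C$ has an order model.
\end{lemma}

\begin{proof}
We regard the drawing as a drawing on the sphere.

\subparagraph*{The frame bounds a disk.}
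Process the fewer than $24q$ edges of the wheel one by one. For each of them, choose a 2-path of its bundle that is crossed neither by an inner edge nor by a 2-path chosen earlier. This is possible, since these edges have at most $k(m'+48q)$ crossings in total. Each chosen 2-path contains a simple arc between its ends, and these arcs form a plane drawing of the wheel. As the wheel is 3-connected, its faces are the triangles at the hub and one face bounded by the rim.

Every star, wall, rail, and cap lies in a single face. Each of them contains two terminals that are not consecutive on the rim, so this face is not one of the triangles. Hence all inner edges lie in a disk that has the terminals on its boundary in the prescribed cyclic order. We identify this disk with the rectangle.

The two edges of a chord or a wall might cross each other. We therefore define the two sides of such a curve by parity. Its ends split the boundary into two arcs. A point is on the side of one of these arcs if a generic path from the point to this arc crosses the curve an even number of times.

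\subparagraph*{The walls separate the types.}
Wall $i$ has at most $2k$ crossings and is crossed by each of its caps. This leaves at most $\mu$ further crossings. An item $u$ of type $S$ has $h(S)$ neighbors on one side of the wall and $h(S)+1$ on the other. The majority is above the wall if and only if $S\le i$. So the star of $u$ crosses the wall at least $h(S)$ times. These lower bounds sum to $\mu$, and hence they are all attained.

It follows that $u$ is above wall $i$ if and only if $S\le i$. Moreover, an edge of $u$ crosses the wall once if its terminal is on the other side, and not at all otherwise. In particular, every chord crosses every wall exactly once. The walls have no further crossings, so they are simple and pairwise disjoint.

\subparagraph*{The excess of a chord.}
For distinct items $u$ and $v$, let $\ex(u,v)$ be the number of crossings between the star of $u$ and the chord $c(v)$, minus $L(u,v)$. The chord $c(v)$ has at most $2k$ crossings and crosses each of its barriers. By~\eqref{eq:barriers} and the definition of $\Lambda$,
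\begin{equation}\label{eq:budget}
\sum_{u\ne v}\ex(u,v)\le K(v),
\end{equation}
and the inequality is strict if $c(v)$ crosses itself.

Let $\chi(u,v)=\ind{u\text{ is left of }c(v)}$. Chords of different types have alternating ends, so they cross. Let $\gamma(u,v)\ge0$ be the number of crossings between $c(u)$ and $c(v)$, reduced by one if the types differ. Every edge from $u$ to the arc on the other side of $c(v)$ crosses $c(v)$. By \cref{obs:arcs}, there are $L(u,v)+a(u,v)\chi(u,v)$ such edges. Exactly one of them belongs to $c(u)$ if the types differ, and none does otherwise. Therefore
\begin{equation}\label{eq:one}
\ex(u,v)\ge a(u,v)\chi(u,v)+\gamma(u,v).
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\foreach \s/\n in {0/a,4/b,8/c}{
\begin{scope}[xshift=\s cm]
\draw[gray] (0,0) rectangle (2.4,2.4);
\draw[dashed] (0,1.2)--(2.4,1.2);
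\node[above] at (0.6,2.4) {$\alpha_S$};\node[above] at (1.8,2.4) {$\alpha_T$};
\node[below] at (0.6,0) {$\omega_T$};\node[below] at (1.8,0) {$\omega_S$};
\node at (-0.4,2.2) {(\n)};
\end{scope}}
\draw[thick,blue] (0.6,2.4)--(1.8,1.6)--(1.8,0);
\draw[thick,red] (1.8,2.4)--(0.6,1.6)--(0.6,0);
\node[dot,label=right:$u$] at (1.8,1.6) {};\node[dot,label=left:$v$] at (0.6,0.8) {};
\begin{scope}[xshift=4cm]
\draw[thick,blue] (0.6,2.4)--(0.6,0.8)--(1.8,0);
\draw[thick,red] (1.8,2.4)--(1.8,0.8)--(0.6,0);
\node[dot,label=left:$u$] at (0.6,1.6) {};\node[dot,label=right:$v$] at (1.8,0.8) {};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[thick,blue] (0.6,2.4)--(0.6,1.9)--(1.8,0.8)--(1.8,0);
\draw[thick,red] (1.8,2.4)--(1.8,1.9)--(0.6,0.8)--(0.6,0);
\node[dot,label=left:$u$] at (0.6,1.9) {};\node[dot,label=left:$v$] at (0.6,0.8) {};
\end{scope}
\end{tikzpicture}
\caption{The three ways in which two chords can cross once if a wall (dashed) separates their centers, for $S<T$ and $a(S,T)=1$. At least one center is left of the other chord; in (c) both are.}
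\label{fig:pair}
\end{figure}

\subparagraph*{The excess of a pair.}
We claim that all distinct items $u,v$ satisfy
\begin{equation}\label{eq:pair}
\ex(u,v)+\ex(v,u)\ge a(u,v).
\end{equation}
Write $a=a(u,v)$, $\gamma=\gamma(u,v)$, and $\chi=\chi(u,v)+\chi(v,u)$. By~\eqref{eq:one}, the left-hand side is at least $a\chi+2\gamma$. Since $a\chi\ge a-1$, the claim holds strictly if $\gamma\ge1$. So let $\gamma=0$. For $a=0$ there is nothing to show. If $u$ and $v$ have the same type, then their chords do not cross. The order of their upper edges at the common terminal then determines both sides, and $\chi=1$.

It remains to consider linked items $u$ and $v$ of types $S<T$ whose chords cross exactly once; see \cref{fig:pair}. A center is on the same side of the other chord as its own top terminal, unless the crossing is on its upper edge. Wall $S$ separates the upper edge of $u$ from the lower edge of $v$, so these two edges do not cross. If the crossing is on both upper edges or on both lower edges, then $\chi=1$. Otherwise, the lower edge of $u$ crosses the upper edge of $v$. Then $u$ is on the side of $c(v)$ containing $\alpha_S$, and $v$ is on the side of $c(u)$ containing $\omega_T$. If $a=1$, then $\rho(S)<\rho(T)$ by~\eqref{eq:sign}, so both are left sides and $\chi=2$. If $a=-1$, both are right sides and $\chi=0$. In either case $a\chi>a$. This proves the claim.

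\subparagraph*{All bounds are tight.}
We sum~\eqref{eq:budget} over all items and~\eqref{eq:pair} over all pairs. Since $\mathcal C$ is balanced,
\[
\sum_vK(v)\ \ge\ \sum_{\{u,v\}}\bigl(\ex(u,v)+\ex(v,u)\bigr)\ \ge\ \sum_{\{u,v\}}a(u,v)\ =\ \sum_vK(v).
\]
Hence equality holds in~\eqref{eq:budget} and~\eqref{eq:pair}, and thus also in~\eqref{eq:one}. By the case analysis above, this has the following consequences. The chords are simple. Chords of the same type do not cross, and chords of different types cross exactly once. Every linked pair has $\chi(u,v)+\chi(v,u)=1$. Finally, the chords of linked items of different types cross on both upper edges or on both lower edges.

\subparagraph*{The order model.}
For linked items, let $u\lft v$ if $u$ is left of $c(v)$. Let $\prec_i$ be the order in which the chords cross wall $i$, from left to right. Thus $u\prec_iv$ if and only if $c(u)$ meets wall $i$ to the left of $c(v)$.

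Equality in~\eqref{eq:budget} and~\eqref{eq:one} gives (O1). If $\rho(u)<\rho(v)$, then $u\prec_iv$ holds if and only if the two chords cross below wall $i$. This gives (O4).

Condition (O2) is clear for equal types, so let $u$ and $v$ be linked items of types $S\le i<T$. The part of $c(u)$ from $u$ to wall $i$ belongs to the lower edge of $u$. It can therefore only cross $c(v)$ on the lower edge of $v$. But this edge lies below wall $i$. Hence both ends of this part are on the same side of $c(v)$, which is (O2).

For (O3), let $u,v,w$ be pairwise linked items of types $S<T<U$. The chords $c(u)$ and $c(w)$ cross above wall $S$ or below wall $U-1$. So they are disjoint in the region between walls $T-1$ and $T$, which contains $v$. If $u\lft w$, then $c(u)$ is left of $c(w)$ in this region by (O2), and hence $v\lft u$ implies $v\lft w$. Symmetrically, if $w\lft u$, then $v\lft w$ implies $v\lft u$. This excludes both cyclic orientations.
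\end{proof}

\section{Hardness for Bounded Vertex Cover Number}\label{sec:hardness}

We now combine the reductions. Let $H$ be the language of binary encodings of triples $(N,w,t)$ such that the nondeterministic Turing machine $N$ accepts the word $w$ within $t$ steps, where $t$ is in binary. This language is in NE. Every language in NEXP reduces to $H$ in polynomial time, by fixing $N$ and writing down its time bound. For a language in NE, this reduction increases the length only linearly. Hence $H\in\mathrm{E}$ implies $\mathrm{E}=\mathrm{NE}$.

\begin{lemma}\label{lem:main}
There are a constant $\tau_0$ and a polynomial-time algorithm that maps each binary word $x$ to a compressed instance $(G,k)$ with the following properties. The graph $G$ is bipartite, it has $2^{O(|x|)}$ vertices, and one of its sides has at most $\tau_0$ vertices. If $x\in H$, then $G$ has a simple $k$-planar drawing. If $x\notin H$, then $G$ has no $k$-planar drawing.
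\end{lemma}

\begin{proof}
We apply \cref{lem:queue,lem:orders,lem:chords} to $H$ and $x$, and obtain a two-order system $\mathcal S$ and a chord system $\mathcal C$. The system $\mathcal S$ has a solution if and only if $x\in H$. The multiplicities of $\mathcal C$ are in $2^{O(|x|)}$, and its other data come from a finite set that does not depend on $x$. In particular, $12q$ is bounded by a constant $\tau_0$.

If $\mathcal C$ is not balanced, then it has no line model. In this case $x\notin H$ by \cref{lem:chords}, and we output $(K_{3,3},0)$. Otherwise, we output the instance of \cref{sec:drawings}, with the terminals and the hub as the vertex cover. All its numbers are obtained from the multiplicities by a constant number of additions, subtractions, multiplications, and comparisons. This gives the bounds on the size and the running time.

If $x\in H$, then $\mathcal C$ has a line model, and \cref{lem:draw} gives a simple $k$-planar drawing. If $G$ has a $k$-planar drawing, then $\mathcal C$ has an order model by \cref{lem:read}. So $\mathcal S$ has a solution and $x\in H$.
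\end{proof}

\begin{theorem}\label{thm:nexp}
\LCN{} is NEXP-complete for compressed instances in which the graph is bipartite with at most $\tau_0$ vertices on one side. In particular, it has no polynomial-time algorithm for these instances. The same holds for simple drawings.
\end{theorem}

\begin{proof}
For membership, we expand the instance and run the NP algorithm. Hardness follows from \cref{lem:main}. By the time hierarchy theorem, $\mathrm{P}\ne\mathrm{NEXP}$.
\end{proof}

For explicitly given graphs, we obtain an exact characterization.

\begin{theorem}\label{thm:xp}
The following are equivalent, both for general and for simple drawings.
\begin{romanenumerate}
\item $\mathrm{E}=\mathrm{NE}$.
\item \LCN{} is in XP with respect to $\vi(G)$.
\item \LCN{} is in XP with respect to $\nd(G)$.
\item \LCN{} is in XP with respect to $\vc(G)$.
\item \LCN{} can be solved in polynomial time for bipartite graphs with at most $\tau_0$ vertices on one side.
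\end{romanenumerate}
In particular, the problem is not FPT with respect to any of the three parameters unless $\mathrm{EXP}=\mathrm{NEXP}$.
\end{theorem}

\begin{proof}
Each of (ii) and (iii) implies (iv), because $\vi(G)$ and $\nd(G)$ are bounded in terms of $\vc(G)$. Clearly, (iv) implies (v). If (v) holds, then we can decide whether $x\in H$ in time $2^{O(|x|)}$ by expanding the instance of \cref{lem:main}. This gives (i).

It remains to derive (ii) and (iii) from (i). We use two kinds of short descriptions of an instance, in which all numbers, including $k$, are in binary. The first consists of an induced subgraph $G[X]$ and a list of components of $G-X$, each with its edges to $X$ and a multiplicity. The second lists the sizes of the twin classes, which classes are cliques, and which pairs of classes are adjacent. A description of length $\lambda$ defines a graph of size $2^{O(\lambda)}$. Hence the descriptions of yes-instances form a language in NE. By (i), it can be decided in time $2^{O(\lambda)}$.

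Now let $G$ have $n$ vertices. We may assume that $k\le n^2$. If $\vi(G)\le t$, we find a witnessing set $X$ by brute force and group the components of $G-X$ by isomorphisms that preserve the edges to $X$. If $\nd(G)\le t$, we compute the twin classes. In both cases we obtain, in XP time, a description of length at most $f(t)\log n$ for a computable function $f$. We then decide it in time $n^{O(f(t))}$.
\end{proof}

The same descriptions show that \cref{thm:xp} is unlikely to extend to NP-hardness.

\begin{proposition}\label{prop:sparse}
If \LCN{} is NP-hard under many-one reductions for graphs with $\vc(G)\le t$, for some constant $t$, then $\mathrm{P}=\mathrm{NP}$.
\end{proposition}

\begin{proof}
For such graphs, we can compute a binary description of length $O(\log n)$ in polynomial time. We prepend a $1$, read the result as a number, and write this number in unary. This is a polynomial-time reduction to a unary language. By a theorem of Berman~\cite{Ber78}, no unary language is NP-hard under many-one reductions unless $\mathrm{P}=\mathrm{NP}$.
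\end{proof}

\section{Conclusion}

A bounded vertex cover makes the crossing number tractable~\cite{HS19}, while by \cref{thm:nexp,thm:xp} the local crossing number remains hard. Several questions are left. Our constant $\tau_0$ is derived from a universal machine, and we did not try to estimate it. What is the smallest vertex cover number for which the problem is hard? Can $\lcr(K_{t,n})$ be computed in time polynomial in $n$ for every fixed $t$? Since \cref{lem:read} relies on an exact count, it says little about approximation. Is there a $(1+\varepsilon)$-approximation that is FPT with respect to $\vc(G)$ and $1/\varepsilon$? Finally, the drawings of \cref{lem:draw} are straight inside a large rectangle but bend near the terminals. It would be interesting to know whether our theorems hold for straight-line drawings.

\end{document}
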